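\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Solutions of Gauss-Bonnet Gravity with a Scalar Field without Conformal Flatness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all local solutions of the four dimensional Einstein-Gauss-Bonnet equations with a scalar field for which the second covariant derivative of the coupling function is $\Lambda_1 g_{\mu\nu}+\Lambda_2\ell_\mu\ell_\nu$, with $\ell$ null or parallel to the gradient of the scalar. At one critical value of $\Lambda_1$ the vector $\ell$ may be arbitrary. We assume neither conformal flatness, nor $\Lambda_2=0$, nor any symmetry. There are four families: warped products, including a branch whose fibre is any three-metric of constant scalar curvature; waves with a recurrent null vector; an underdetermined family on which the initial value problem loses uniqueness; and non-expanding waves on domain walls.
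\end{abstract}

A scalar field coupled to the Gauss-Bonnet invariant gives one of the simplest modifications of general relativity with second order field equations. It has served as a model of dark energy \cite{nos}, it has black holes with scalar hair \cite{kanti}, and its initial value problem is well posed at weak coupling \cite{kr}. Exact solutions are scarce. G\"urses \cite{gur} proposed to find them by restricting the Hessian of the coupling function. He treated the case where the Hessian is proportional to the metric, the metric is conformally flat and all functions depend on one linear coordinate, and he left the relaxation of the first two restrictions for future work. The closest later result known to us is the classification of homogeneous G\"odel-type solutions with constant potential by Shermatov, Abdullaev and Bardiev \cite{sab}. Their solutions with quadratic coupling have a Hessian of rank one and lie outside the case of \cite{gur}. Waves in related scalar-tensor theories have been obtained from a metric ansatz in \cite{bab}, \cite{ghs}, \cite{min}.

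Here we make no ansatz for the metric, and we do not fix the coupling function or the potential in advance. In units $8\pi G=1$ and signature $(-+++)$ the action is
\begin{equation}
I=\int d^4x\sqrt{-g}\,\Big[\frac R2-\frac12\partial_\mu\phi\,\partial^\mu\phi-V(\phi)+f(\phi)\,GB\Big].
\end{equation}
Let $P^{\mu\nu}{}_{\rho\sigma}=\frac14\delta^{\mu\nu\alpha\beta}_{\rho\sigma\gamma\delta}R^{\gamma\delta}{}_{\alpha\beta}$, so that $GB=P_{\mu\nu\rho\sigma}R^{\mu\nu\rho\sigma}$ and $P_{\mu\alpha\nu\beta}g^{\alpha\beta}=-G_{\mu\nu}$. The metric equation is
\[
G_{\mu\nu}+8P_{\mu\alpha\nu\beta}\nabla^\alpha\nabla^\beta f=\partial_\mu\phi\,\partial_\nu\phi-\big[\tfrac12(\nabla\phi)^2+V\big]g_{\mu\nu}.
\]
All fields are smooth. Where $f(\phi)$ is constant on spacetime this is Einstein's equation, so we suppose $df\ne0$. Then $F=8f$ can be used as the scalar field, and a dot will denote $d/dF$. Put
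\[
w=\nabla F,\quad X=w\cdot w,\quad Z=\dot\phi^2>0,\quad U=V+\tfrac12ZX,\quad K_{\mu\nu}=g_{\mu\nu}-\nabla_\mu\nabla_\nu F .
\]
The tensor $K$ is the effective metric of Reall \cite{reall}. The field equations become
\begin{align}
-P_{\mu\alpha\nu\beta}K^{\alpha\beta}&=Zw_\mu w_\nu-Ug_{\mu\nu},\label{fe}\\
Z\Box F+\tfrac12\dot ZX-\dot V+\tfrac18GB&=0.\label{se}
\end{align}
Since $dF\neq0$, the generalized Bianchi identity makes (\ref{se}) a consequence of (\ref{fe}). To verify a solution it is therefore enough to check (\ref{fe}).

We keep only the first assumption of \cite{gur} ({\it assumption 1}),
\begin{equation}\label{as1}
\nabla_\mu\nabla_\nu f=\Lambda_1g_{\mu\nu}+\Lambda_2\ell_\mu\ell_\nu,\qquad\text{that is,}\qquad K_{\mu\nu}=\lambda g_{\mu\nu}+\omega\ell_\mu\ell_\nu ,
\end{equation}
where $\lambda=1-8\Lambda_1$ and $\omega=-8\Lambda_2$. The other three are replaced by the following ({\it assumption 2}): $\ell$ is null, or $\ell$ is parallel to $\nabla\phi$, or $\lambda=0$. When $\omega\ell=0$ we may take $\ell=w$, so the case of \cite{gur} is included. We shall prove:

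\medskip\noindent
{\it Under assumptions 1 and 2, every point of an open dense set has a neighbourhood on which the solution belongs to one of the families (A)--(D) below. Conversely, every member of these families is a solution.}
\medskip

Working on an open dense set allows us to suppose that each function on which we split cases vanishes either identically or nowhere. The definition of $K$ and the Ricci identity give
\begin{align}
\tfrac12dX&=(1-\lambda)\,dF-\omega(\ell\cdot w)\,\ell,\label{dX}\\
R(x,y,z,w)&=(\nabla_yK)(x,z)-(\nabla_xK)(y,z)\label{ri}
\end{align}
for all vectors $x,y,z$. Equation (\ref{fe}) reads
\begin{equation}\label{fe2}
\lambda G_{\mu\nu}-\omega P_{\mu\ell\nu\ell}=Zw_\mu w_\nu-Ug_{\mu\nu},
\end{equation}
where a vector used as an index denotes contraction. For null $\ell$,
\begin{equation}\label{Pll}
P_{\mu\ell\nu\ell}=R_{\mu\ell\nu\ell}-g_{\mu\nu}R_{\ell\ell}+\ell_\mu R_{\nu\ell}+\ell_\nu R_{\mu\ell}-\tfrac12R\,\ell_\mu\ell_\nu .
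\end{equation}

If $\ell$ is parallel to $w$, we have case (A) for $X\ne0$ and case (B) for $X=0$. Suppose it is not parallel. If $\lambda=0$, contraction of (\ref{fe2}) with $\ell$ gives $Z(\ell\cdot w)w=U\ell$, hence $\ell\cdot w=U=0$. This is case (C). If $\lambda\neq0$, then $\ell$ is null, and either $\ell\cdot w=0$, which is case (D), or $\ell\cdot w\ne0$, which is case (E). We shall see that (E) is empty.

In cases (A), (C) and (D), equation (\ref{dX}) shows that $X$ is a function of $F$. Where $X\neq0$ we then have Gaussian coordinates
\[
ds^2=\epsilon\,dt^2+h_{ij}(t,x)\,dx^idx^j,\qquad F=F(t),\qquad\epsilon=\pm1 .
\]
A prime denotes $\partial_t$. With $L=\frac12h^{-1}h'$, the $tt$ component of $K^\mu_\nu$ is $\zeta=1-\epsilon F''$ and its tangential part is the matrix $\bar K=1-\epsilon F'L$. For $3\times3$ matrices define the symmetric product $(B\times C)^i_j=\delta^{ikm}_{jln}B^l_kC^n_m$. It satisfies $1\times C=\tr C-C$, and $C\times C=0$ when $C$ has rank one. The Gauss, Codazzi and Riccati equations turn (\ref{fe}) into
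\begin{align}
\tr(\bar K\Gamma)&=\tfrac\epsilon2\phi'^2-V,\label{tt}\\
\delta^{kmn}_{ilp}\,\bar K^l_k\,\nabla_mL^p_n&=0,\label{ti}\\
\zeta\Gamma+\epsilon\,\bar K\times(L'+L^2)&=-U,\label{ij}
\end{align}
where $\Gamma=G(h)+\frac\epsilon2L\times L$ and $G(h)$ is the mixed Einstein tensor of $h$. We now go through the cases.

\vspace{0.3cm}
\noindent{\bf (A) $\ell$ parallel to a non-null $\nabla\phi$:} Here $\bar K=\lambda$, so $L$ is a multiple $H$ of the identity and $\lambda=1-\epsilon F'H$. Equation (\ref{ti}) gives $\lambda\,\partial_i\lambda=0$. Hence $H=H(t)$ and
\begin{equation}\label{warp}
ds^2=\epsilon\,dt^2+a(t)^2\gamma_{ij}(x)\,dx^idx^j,\qquad H=a'/a .
\end{equation}
For $\Lambda_2=0$ this form goes back to Brinkmann \cite{brink}. Equations (\ref{tt}) and (\ref{ij}) are
\[
\lambda\Big(3\epsilon H^2-\frac{R(\gamma)}{2a^2}\Big)=\frac\epsilon2\phi'^2-V,\qquad
\zeta\Big(\frac{G(\gamma)}{a^2}+\epsilon H^2\Big)+2\epsilon\lambda\frac{a''}a=-U .
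\]
If $\zeta\ne0$, the second equation forces $\gamma$ to have constant curvature. If $\zeta=0$, then $\lambda\neq0$, because $K=0$ contradicts (\ref{fe}). The first equation then says only that $R(\gamma)$ is constant. In both cases write $R(\gamma)=6k$. What remains is
\begin{equation}\label{bg}
\begin{aligned}
\phi'^2&=(3\lambda-\zeta)\Big(H^2-\frac{\epsilon k}{a^2}\Big)-2\lambda\frac{a''}a,\\
V&=-\frac\epsilon2\Big[(3\lambda+\zeta)\Big(H^2-\frac{\epsilon k}{a^2}\Big)+2\lambda\frac{a''}a\Big].
\end{aligned}
\end{equation}
So there are two branches:
\begin{itemize}
\item[(A1)] $\gamma$ has constant curvature $k$;
\item[(A2)] $F=F_0+\frac\epsilon2t^2$, and $\gamma$ is {\it any} metric of constant scalar curvature $6k$.
\end{itemize}
In each branch, any choice of the free functions with $F'\neq0$ and $\phi'^2>0$ gives a solution, with $f$ and $V$ defined parametrically by (\ref{bg}).

Branch (A1) consists of the familiar cosmologies and domain walls (see \cite{nosa}). The condition $\Lambda_2=0$ means $\zeta=\lambda$, or $F'\propto a$, and it leaves $a(t)$ free. In \cite{gur} the scalar equation gave the further restriction $u^2u'=0$, which amounts to $a\propto t$. That restriction is spurious, since (\ref{se}) follows from (\ref{fe}). It disappears when one uses the value $GB=-24(k^2)^2\psi^4u^2u'$, in the notation of that paper.

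In branch (A2) the metric is conformally flat only if $\gamma$ has constant curvature. For an example take $a=1$. Then (\ref{bg}) gives, after shifts of $f$ and $\phi$,
\begin{equation}\label{quad}
f=\alpha\phi^2,\qquad V=-\frac1{32\alpha},\qquad\phi=\frac t{4\sqrt{|\alpha|}},\qquad\epsilon=\operatorname{sign}\alpha ,
\end{equation}
and $R(\gamma)=-1/(8\alpha)$. Thus the product of a line with any three-manifold of this scalar curvature and of the appropriate signature solves the theory (\ref{quad}). The G\"odel-type solutions called Case II in \cite{sab} are homogeneous examples, and their Case I belongs to (A1). A similar freedom in the fibre is known in five dimensional vacuum Gauss-Bonnet gravity \cite{dot}.

\vspace{0.3cm}
\noindent{\bf (B) $\ell$ parallel to a null $\nabla\phi$:} Take $\ell=w$. Equation (\ref{dX}) gives $\lambda=1$, so $\nabla\ell=-\omega\,\ell\otimes\ell$. Use $u=F-F_0$ and an affine parameter $v$ along $\ell$ as coordinates. Then $\nabla\ell=\frac12\partial_vg$, and the metric has the Walker form
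\begin{equation}\label{walker}
ds^2=2du\,(dv+W_Adx^A)+\mathcal H\,du^2+\gamma_{AB}\,dx^Adx^B,\qquad\omega=-\tfrac12\mathcal H_v ,
\end{equation}
with $W_A$ and $\gamma_{AB}$ independent of $v$. Let $q$ be the Gauss curvature of $\gamma$. In the frame $\ell=\partial_v$, $n=\partial_u-\frac12\mathcal H\partial_v$, $e_A=\partial_A-W_A\partial_v$ one has
\[
R_{\ell\ell}=R_{\ell A}=0,\qquad R_{\ell n}=\tfrac12\mathcal H_{vv},\qquad R_{AB}=q\gamma_{AB},\qquad P_{\mu\ell\nu\ell}=-q\,\ell_\mu\ell_\nu .
\]
Hence (\ref{fe2}) is equivalent to
\[
q=V(u),\qquad\mathcal H_{vv}=2V(u),\qquad R_{nA}=0,\qquad R_{nn}+\omega V=Z .
\]
A $u$-dependent change of the $x^A$ now gives
\begin{equation}\label{walker2}
\gamma=\rho(u)^2\,d\Sigma^2,\qquad\mathcal H=Vv^2+2b_1(u,x)\,v+b_0(u,x).
\end{equation}
Here $d\Sigma^2$ is a fixed metric of curvature $\operatorname{sign}V$, with $\rho=|V|^{-1/2}$ if $V\ne0$ and $\rho=1$ if $V=0$. Let $\mathcal D$, $\Delta$ and $\varepsilon_{AB}$ be the connection, Laplacian and area form of $\gamma$, and put $\partial_AW_B-\partial_BW_A=J\varepsilon_{AB}$. The remaining Ricci components are (compare \cite{gl})
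\begin{align*}
R_{nA}&=\partial_Ab_1-VW_A+\tfrac12\varepsilon_{AB}\mathcal D^BJ,\\
R_{nn}&=2\omega\frac{\dot\rho}\rho-2\frac{\ddot\rho}\rho+\frac{J^2}2-(\mathcal D^A-W^A\partial_v)\big[\tfrac12(\partial_A\mathcal H-W_A\mathcal H_v)-\partial_uW_A\big].
\end{align*}
The equation $R_{nA}=0$ implies $\mathcal D^A(\partial_Ab_1-VW_A)=0$. The only $v$-dependent term in $R_{nn}+\omega V$ is then $\omega(2\dot\rho/\rho+V)$. This forces $\dot V=V^2$, so that
\begin{equation}\label{VB}
V=0\qquad\text{or}\qquad V=-\frac1{F-F_0}=-\frac1u .
\end{equation}
The family consists of (\ref{walker}), (\ref{walker2}) and (\ref{VB}), subject to
\begin{align}
\varepsilon_{AB}\mathcal D^BJ&=2VW_A-2\partial_Ab_1,\label{B1}\\
\Delta b_0&=J^2+2\mathcal D^A(b_1W_A+\partial_uW_A)+2W^A(\partial_Ab_1-VW_A)+V^2-2Z.\label{B2}
\end{align}
The first equation is linear, and the second is a Poisson equation for $b_0$.

For $V=0$ the Gauss-Bonnet term drops out, and these are the known plane-fronted waves with pure radiation \cite{skm}. They are pp-waves when $\Lambda_2=0$. For $V=-1/u$ a shift of $v$ removes $b_1$, and (\ref{B1}) becomes
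\[
W_A=\frac{\varepsilon_{AB}\mathcal D^BJ}{2V},\qquad\Delta J+2VJ=0 .
\]
These solutions exist for every coupling function. They resemble the waves on Nariai-type backgrounds of Einstein's theory \cite{lew}, \cite{ts}, but the curvature of their wave fronts changes with $u$. For $F=e^{\sqrt2\phi}$ and $V=-e^{-\sqrt2\phi}$, the simplest is
\[
ds^2=2du\,dv-\frac{v^2}u\,du^2+u\,d\Sigma^2_{-1},\qquad\phi=\frac{\ln u}{\sqrt2}.
\]

\vspace{0.3cm}
\noindent{\bf (C) $\lambda=0$ and $\ell\cdot\nabla\phi=0$:} Now $dX=2dF$, so $F=F_0+\frac\epsilon2t^2$ and $\zeta=0$. The condition $U=0$ ties the potential to the coupling:
\begin{equation}\label{VC}
V=-\frac{f-f_0}{8\,(df/d\phi)^2}.
\end{equation}
Write
\begin{equation}\label{metC}
ds^2=\epsilon\,dt^2+t^2\gamma_{ij}(t,x)\,dx^idx^j,\qquad D=\tfrac12\gamma^{-1}\gamma' .
\end{equation}
Then $L=1/t+D$ and $\bar K=-tD$, so assumption 1 says that $D$ has rank one. Differentiating $D\times D=0$ in the spatial directions shows that (\ref{ti}) holds identically. Differentiating it in $t$ gives $D\times D'=0$. Since $L'+L^2=D'+(2/t+\tr D)D$, equation (\ref{ij}) also holds identically. Finally $\tr[D(1\times D)]=0$, and (\ref{tt}) becomes
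\begin{equation}\label{eqC}
\big(G^{ij}(\gamma)+\epsilon\gamma^{ij}\big)\gamma'_{ij}=-2\epsilon\,t\,\phi'^2,\qquad\operatorname{rank}\gamma'=1 .
\end{equation}
The family consists of (\ref{VC})--(\ref{eqC}), with $\phi(t)$ fixed by $F=F_0+\frac\epsilon2t^2$. Only one differential equation is left for the three functions in $\gamma'$. The theory (\ref{quad}) satisfies (\ref{VC}), with the same $\phi(t)$.

Explicit solutions are easy to give. Let $d\Sigma^2$ be any two-metric with Gauss curvature $q(x,y)\neq\epsilon$, of the signature that makes (\ref{metC}) Lorentzian. For $\gamma=e^{2\nu}dz^2+d\Sigma^2$ one has $G^z_z=-q$. Hence
\[
\nu=\nu_0(x,y,z)-\frac1{1-\epsilon q}\int t\,\phi'^2dt
\]
solves (\ref{eqC}) for an arbitrary function $\nu_0$.

The initial value problem has no unique solution on this family. Take $\epsilon=-1$ and let $\gamma(t)$ be independent of $x$. For any smooth curve $c_i(t)$ of nonzero covectors, the ordinary differential equation
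\[
\gamma'_{ij}=-2t\,\phi'^2\,\frac{c_ic_j}{\gamma^{kl}c_kc_l}
\]
gives a solution of (\ref{eqC}). Compare a constant $c$ with a curve that agrees with it for $t\le t_0$ and then changes direction. The two solutions coincide for $t\le t_0$. The tensor $R^{ti}{}_{tj}=(L'+L^2)^i_j$ has rank at most one in the first, and rank two in the second wherever $c$ turns. Since $\partial_t$ is determined by $\phi$, the two solutions are inequivalent. This does not conflict with \cite{kr}, because $K$ is degenerate and the coupling is not weak. Solutions containing arbitrary functions are known in degenerate Lovelock theories in higher dimensions \cite{wheeler}. Here they occur in four dimensions, for instance with a quadratic coupling and a positive cosmological constant.

\vspace{0.3cm}
\noindent{\bf (D) $\ell$ null, $\ell\cdot\nabla\phi=0$, $\lambda\omega\ne0$:} As $w$ is orthogonal but not parallel to $\ell$, it is spacelike and $\epsilon=1$. Write $h=a^2\gamma(t)$ with $a=F'$, and put $H=a'/a$ and $D=\frac12\gamma^{-1}\gamma'$. Then $\lambda=\zeta=1-a'$ and $\bar K=\lambda-aD$. In this case indices and derivatives refer to the Lorentzian three-metric $\gamma$. After rescaling $\ell$ we have $D_{ij}=\pm\ell_i\ell_j$, so $\tr D=0$ and $D^2=0$.

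We have $\Gamma=G(\gamma)/a^2+H^2-HD$, and (\ref{ti}), (\ref{ij}) become
\begin{equation}\label{D1}
\nabla_iD^i_j=0,\qquad N:=G(\gamma)+k=\frac{(\lambda a^3D)'}{\lambda a},
\end{equation}
where $k(t)=a^2(H^2+2a''/a+U/\lambda)$. It follows that $\tr N=\tr(ND)=0$. So $R(\gamma)=6k$, and $N$ is the trace-free Ricci tensor. Equation (\ref{tt}) and the definition of $k$ then reduce to (\ref{bg}) with $\zeta=\lambda$ and $\epsilon=1$.

Let $m$ be a unit vector orthogonal to $\ell$, and put $\chi=m^i\ell_i'$ and $\theta=m\cdot\nabla_m\ell$. We claim that $\chi=\theta=0$. Since $\ell^i\ell_i'=0$, equation (\ref{D1}) gives
\[
N_{ij}=\ell_i\xi_j+\xi_i\ell_j,\qquad\xi=\pm a^2\chi\,m\pmod\ell .
\]
Hence $R_{ij}\ell^j=2k\ell_i$ and, as the dimension is three, $R_{i\ell j\ell}=-k\ell_i\ell_j$. For a trace-free and divergence-free $D$, the variation of the Ricci tensor is
\[
R_{ij}'=-\Delta D_{ij}+R_{ik}D^k_j+R_{jk}D^k_i-2R_{ikjl}D^{kl}=-\Delta D_{ij}+6kD_{ij}.
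\]
Taking the trace shows that $k$ is constant. Therefore
\begin{equation}\label{D2}
N_{ij}'=-\Delta D_{ij}+2kD_{ij}.
\end{equation}
Contract this with $m^im^j$. The left side is $\pm2a^2\chi^2$. The first equation in (\ref{D1}) makes $\ell$ geodesic, so the right side is $\mp2\theta^2$. Thus $a^2\chi^2+\theta^2=0$, which proves the claim.

The direction of $\ell_i$ is therefore independent of $t$. A null geodesic field in three dimensions is hypersurface orthogonal, so we may renormalize it to $\ell=du$ with $u$ independent of $t$. Since $\theta=0$,
\begin{equation}\label{kundt}
\gamma=dx^2+2du\,(dv+W\,dx)+\mathcal H\,du^2,
\end{equation}
and only $\mathcal H$ depends on $t$. Now $N$ and $D$ are multiples of $du^2$. Both are divergence-free, so their coefficients are independent of $v$. For (\ref{kundt}) the conditions $R_{\ell m}=0$ and $R_{mm}=2k$ read $W_{vv}=0$ and $W_{vx}-\frac12W_v^2=2k$. Hence
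\begin{equation}\label{Om}
W_v=-2\Omega_x/\Omega,\qquad\Omega_{xx}+k\Omega=0,\qquad\Omega=\Omega(u,x).
\end{equation}

Add a term $\Psi(u,x)\,du^2$ to $\gamma$. The mixed Ricci tensor is linear under such a Kerr-Schild deformation \cite{skm}, so the change of $N$ is the right side of (\ref{D2}) with $D=\frac12\Psi\,du^2$. Using $\nabla\ell=\frac12\partial_v\gamma$, $\Delta\ell=2k\ell$ and $\Delta\Psi=\Psi_{xx}-W_v\Psi_x$, this change is
\[
-\tfrac12\big(\Psi_{xx}+W_v\Psi_x+W_{vx}\Psi\big)du^2=-\tfrac12\Omega\,(\psi_{xx}+k\psi)\,du^2,\qquad\Psi=\Omega\psi .
\]
By solving an ordinary differential equation in $x$ we can thus cancel $N$ at one value of $t$. This produces a metric $\gamma_0$ of constant curvature $k$, of the form (\ref{kundt}), (\ref{Om}). The family is
\begin{equation}\label{metD}
ds^2=dt^2+a(t)^2\big[\gamma_0+\Omega(u,x)\,\psi(t,u,x)\,du^2\big],\qquad F'=a,\qquad\lambda=1-a',
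\end{equation}
where $a$, $\phi$ and $V$ obey (\ref{bg}) with $\zeta=\lambda$ and $\epsilon=1$. Equation (\ref{D1}) reduces to the linear equation
\begin{equation}\label{wave}
(\lambda a^3\psi')'+\lambda a\,(\psi_{xx}+k\psi)=0 ,
\end{equation}
in which the dependence on $u$ is arbitrary. These are the Gauss-Bonnet counterparts of the non-expanding waves of \cite{orr} and of the waves on domain walls of \cite{cg}.

For an example take $a=Ct$ with $0<C<1$, $\gamma_0=dx^2+2du\,dv$ and $\Omega=1$. Then
\[
\phi=\sqrt{2\lambda}\,\ln t,\qquad V=-\frac{2\lambda}{t^2},\qquad F=F_0+\frac C2t^2,\qquad\lambda=1-C .
\]
Both $f$ and $V$ are exponentials of $\phi$, and the background is the power-law metric of \cite{gur}. It carries the exact waves $\psi=b(u)\,t^s\cos\big(px+\delta(u)\big)$ with $s(s+2)=p^2/C^2$.

\vspace{0.3cm}
\noindent{\bf (E) $\ell$ null, $\ell\cdot\nabla\phi\ne0$, $\lambda\omega\ne0$:} We prove that there are no solutions, whatever $f$ and $V$ are. We first reduce the problem to two dimensions. We then show that $\lambda$ would have to be an algebraic function of $U$ on each level set of $F$, and that no behaviour of this function at infinity is consistent with the equations.

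Normalize $\ell\cdot w=1$. Complete $\ell$ and $n=w-\frac12X\ell$ to a null frame by orthonormal vectors $e_A$, $A=2,3$. Put
\begin{gather*}
\Phi_{AB}=R_{\ell A\ell B},\qquad M_{AB}=R_{\ell AnB},\qquad N_{AB}=R_{nAnB},\\
\mathcal K=-R_{\ell n\ell n},\qquad Q=R_{2323},\qquad\chi_{AB}=e_B\cdot\nabla_A\ell .
\end{gather*}
Let $\Phi,M,N,\theta$ be the half traces of $\Phi_{AB},M_{AB},N_{AB},\chi_{AB}$, and let a hat denote the trace-free part.

Equation (\ref{ri}) with $z=\ell$ gives $R_{\ell A\ell n}=R_{AB\ell n}=0$, $R_{nA\ell n}=e_A(\lambda)$ and $\mathcal K=\ell(\lambda)$. In particular $M_{AB}$ is symmetric. With $z=e_B$ it gives $\sum_BR_{BABw}=e_A(\lambda)$ and
\begin{equation}\label{E1}
M_{AB}+\tfrac12X\Phi_{AB}=\mathcal K\delta_{AB},\qquad N_{AB}+\tfrac12XM_{AB}=n(\lambda)\delta_{AB}-\omega\chi_{AB}.
\end{equation}
The $\ell A$ component of (\ref{fe2}) gives $R_{\ell A}=0$, hence $R_{ABC\ell}=0$. The $nA$ component then gives $0=R_{nA}=2e_A(\lambda)$. So all curvature components with an odd number of indices $A$ vanish. By (\ref{Pll}), the other components of (\ref{fe2}) are
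\begin{gather*}
2\lambda\Phi=Z,\qquad\lambda(2M+Q)=V,\qquad\lambda(2M+\mathcal K)-\omega\Phi=U,\\
2\lambda N+\omega Q=\tfrac14ZX^2,\qquad2\lambda\hat M_{AB}=\omega\hat\Phi_{AB}.
\end{gather*}
Eliminating $\Phi$ and $M_{AB}$ by means of (\ref{E1}), we obtain
\begin{equation}\label{E2}
\lambda(2\mathcal K+Q)=U,\qquad Z\omega=\lambda(2V-U-3\lambda Q),\qquad(\lambda X+\omega)\hat\Phi_{AB}=0 .
\end{equation}

By (\ref{dX}), $\omega\ell=(1-\lambda)dF-\frac12dX$. So $F$ and $X$ are independent, and their common level surfaces, the leaves, are tangent to the $e_A$. We have just seen that $\lambda$ is constant on the leaves. Since $\ell(F)=1$ and $\ell(X)=2(1-\lambda)$, the same is true of $\mathcal K=\ell(\lambda)$, and by (\ref{E2}) of $Q$ and $\omega$. Thus $d\ell$ is a multiple of $dF\wedge\ell$. But $d\ell(\ell,w)=-\nabla_\ell\nabla_\ell F=0$, so $\ell=du$.

Put $v=F$. On functions of $(u,v)$ we have $\ell=\partial_v$ and $w=\partial_u+X\partial_v$. Hence
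\begin{equation}\label{E3}
X_v=2(1-\lambda),\qquad X_u=-2\omega,\qquad\mathcal K=\lambda_v,\qquad\lambda_u=\omega_v=\omega\Big(\theta-\frac Q{2\lambda}\Big).
\end{equation}
The last equality follows from the equation for $N$ and the trace of (\ref{E1}). It shows that $\theta$ is also constant on the leaves.

Suppose first that $\omega=-\lambda X$ on an open set. Then (\ref{E2}) and (\ref{E3}) give
\[
3\lambda\lambda_v=U,\qquad3\lambda\lambda_u=-XU-6\lambda^2(1-\lambda),\qquad X_u=2\lambda X .
\]
The first two equations are compatible only if $8\lambda U=6U+X(\dot V+Z+\frac12\dot ZX)$. So at fixed $v$, $\lambda$ is a rational function of $X$ with at most one finite pole, which is simple. The last two equations give
\[
6\lambda^2\Big(\lambda-X\frac{d\lambda}{dX}-1\Big)=VX+\tfrac12ZX^2 .
\]
The right side has no finite pole, so neither has $\lambda$, and $\lambda=cX+d$. Then $6(d-1)(cX+d)^2=VX+\frac12ZX^2$. This requires either $d=1$ and $Z=0$, or $d=0$ and $Z=-12c^2$. Both contradict $Z>0$.

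We may therefore suppose $\lambda X+\omega\neq0$, so that $\hat\Phi_{AB}=\hat M_{AB}=0$. Differentiating $\ell\cdot w=1$ shows that $\nabla\ell=\chi-(1-\lambda)\ell\otimes\ell$. The Ricci identity for $\ell$ then gives, on the $e_A$,
\[
\nabla_\ell\chi+\chi^2=-\Phi\,\delta,\qquad\nabla_w\chi+2(1-\lambda)\chi=-\lambda_v\delta .
\]
Put $S=\frac12\hat\chi_{AB}\hat\chi^{AB}$ and $\eta=1-\lambda-X\theta$. We find that $S$ is constant on the leaves and that
\begin{equation}\label{E4}
\begin{gathered}
\theta_v=-\theta^2-S-\frac Z{2\lambda},\qquad\theta_u=-\lambda_v-2(1-\lambda)\theta-X\theta_v,\\
S_v=-4\theta S,\qquad S_u=-4\eta S .
\end{gathered}
\end{equation}
The Gauss equation gives the curvature of a leaf,
\begin{equation}\label{E5}
q=Q+2(1-\lambda)\theta-X(\theta^2-S).
\end{equation}
Since $R_{ABC\ell}=0$, $\chi$ is a Codazzi tensor on each leaf, and its eigenvalues are constant there. If $S\ne0$, its eigendirections are thus parallel and $q=0$. If $S=0$, the flows of $\ell$ and $w$ map leaves to leaves by homotheties. In either case $q_v=-2\theta q$ and $q_u=-2\eta q$.

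Using (\ref{E2}) and (\ref{E5}), we can rewrite the equation for $\theta_u$ and then differentiate (\ref{E5}) in $u$:
\begin{equation}\label{E6}
\theta_u=-\frac{Z\omega}{2\lambda^2}-q+2XS,\qquad Q_u=\omega\Big(\frac{Z\eta}{\lambda^2}-\frac{\theta Q}\lambda+2S\Big).
\end{equation}
Introduce
\[
y=U/\lambda^2,\qquad\varrho=Q/\lambda,\qquad z=\dot Z/Z ,
\]
so that $2\lambda_v/\lambda=y-\varrho$. In the condition $\theta_{uv}=\theta_{vu}$ the terms in $q$ and $S$ cancel, and what is left is
\begin{equation}\label{E7}
4\theta=y-z .
\end{equation}
Also $\Box F=4(1-\lambda)$ and
\[
\tfrac18GB=\mathcal KQ+2(M^2-\Phi N)=\frac{U(2V-U)}{2\lambda^2}-\tfrac32Q^2 .
\]

Now fix $v$. Since $U_u=-Z\omega\ne0$, we can use $U$ as the variable, with $X=2(U-V)/Z$. We obtain
\begin{align}
Z\frac{d\lambda}{dU}&=\frac\varrho2-\theta,\label{a}\\
3\varrho^2+y^2&=2zy-\frac{8Z}\lambda+\frac{2(c_1+Vy)}{\lambda^2},\label{b}\\
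y\varrho&=\frac34y^2-\frac{zy}2+c_2-\frac Z\lambda-\frac{c_3}{\lambda^2}-4S,\label{c}\\
Z\frac{d(\lambda^2\varrho)}{dU}&=\frac{\lambda\varrho^2}2-\frac{Z\eta}\lambda-2\lambda S,\label{d}\\
\frac{dS}{dU}&=\frac{4\eta S}{\lambda(2V-U-3\lambda^2\varrho)},\label{e}\\
S=0\quad&\text{or}\quad S=\theta^2-\frac{2(1-\lambda)\theta+\lambda\varrho}X .\label{f}
\end{align}
The quantities $Z$, $V$, $z$ and
\[
c_1=4Z-zV-\dot V,\qquad c_2=\dot z-\tfrac14z^2,\qquad c_3=\dot V-zV+Z
\]
are now constants. In order, these six equations come from (\ref{E3}); the scalar equation (\ref{se}); the substitution of (\ref{E7}) in the equation for $\theta_v$; (\ref{E6}); the equation for $S_u$; and the alternative $S=0$ or $q=0$.

After (\ref{f}) is inserted, (\ref{c}) is linear in $\varrho$, with coefficient $y$ or $y-4\lambda/X$. If this coefficient vanishes on an interval, that is an algebraic relation between $\lambda$ and $U$. Otherwise $\varrho$ is a real rational function of $\lambda$ and $U$, and (\ref{b}) is such a relation. It is not an identity, because for fixed real $\lambda$ and large real $U$ its left side is at least $y^2$ while its right side is $O(y)$. So on a subinterval $\lambda$ is an algebraic function of $U$, and by (\ref{a}) and (\ref{f}) so are $\varrho$ and $S$.

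Equations (\ref{E7})--(\ref{f}) therefore hold for the Puiseux expansions at $U=\infty$, whose coefficients may be complex. Let $\lambda\sim cU^r$ with $c\neq0$. There are three possibilities.

{\it (i) $r<\frac12$.} Then $y\to\infty$ and $d\lambda/dU\to0$, so (\ref{a}) gives $\varrho\sim y/2$. The left side of (\ref{b}) is asymptotic to $\frac74y^2$. The right side is $o(y^2)$, since $\lambda^{-2}=y/U$. This is a contradiction.

{\it (ii) $r=\frac12$.} Then $y\to y_0\ne0$ and $\theta\to\theta_0$, and (\ref{a}) gives $\varrho\to2\theta_0$. Equation (\ref{b}), with $z=y_0-4\theta_0$, gives $12\theta_0^2+8\theta_0y_0-y_0^2=0$. Hence $\theta_0\neq0$ and $\theta_0\neq-y_0$. By (\ref{f}), $S$ tends to $S_0=0$ or $S_0=\theta_0^2$. Dividing (\ref{d}) by $\lambda$ and passing to the limit gives $\theta_0^2+y_0\theta_0=S_0$, which fails for both values.

{\it (iii) $r>\frac12$.} Then $y\to0$, and (\ref{b}) gives $\varrho\to0$. By (\ref{a}), $Z\,d\lambda/dU\to z/4$, so $\lambda/X\to z/8$. Both alternatives in (\ref{f}) now give $S\to0$, and (\ref{c}) gives $c_2=0$.

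If $z\ne0$, then $\lambda\sim zU/(4Z)$, $\lambda y\to4Z/z$ and $\eta\sim\lambda$. Multiplying (\ref{b}) and (\ref{c}) by $\lambda$ gives $\lambda\varrho^2\to0$ and $\lambda S\to-3Z/4$. Equation (\ref{d}) then gives $\lambda^2\varrho\sim U/2$, and (\ref{e}) gives $(U/S)\,dS/dU\to-8/5$. But $S$ is asymptotic to a nonzero multiple of $1/U$, so this limit must be $-1$.

If $z=0$, put $\tau=\lambda y^2/Z=U^2/(Z\lambda^3)$. Equations (\ref{a}) and (\ref{b}) give
\[
\frac\varrho y=\frac12+\frac{2r+o(1)}\tau,\qquad\tau\Big(1+\frac{3\varrho^2}{y^2}\Big)\to-8 .
\]
So $\tau$ tends neither to $0$ nor to $\infty$. Therefore $r=\frac23$ and $\tau\to\tau_0$, where
\begin{equation}\label{tau}
21\tau_0^2+144\tau_0+64=0 .
\end{equation}
By (\ref{f}), $\lambda S/Z$ tends to $0$ or to $\tau_0/16-2/(3\tau_0)$. Multiplying (\ref{c}) by $\lambda/Z$ gives
\[
\frac{\tau_0}2+\frac43=\frac{3\tau_0}4-1-4\lim\frac{\lambda S}Z ,
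\]
so $\tau_0=28/3$ or $\tau_0=8/7$. Equation (\ref{tau}) has no positive root. This last contradiction shows that case (E) is empty.

\vspace{0.3cm}

The classification is now complete. In each of the cases (A)--(D) the final equations are equivalent to (\ref{fe}), which also proves the converse statement. In particular, $\Lambda_2=0$ alone forces the metric to be a warped product of type (A1) with $F'\propto a$, or a pp-wave. When $\Lambda_2\ne0$, a null $\ell$ is always orthogonal to $\nabla\phi$. The branch (A2), the waves (B) with $V\neq0$, the underdetermined family (C) and the waves (D) all contain arbitrary functions. Apart from the special cases credited above, we have not found them in the literature. The only case of (\ref{as1}) that we have not classified is that of a non-null $\ell$, not parallel to $\nabla\phi$, with $\Lambda_1\ne\frac18$.

We end with a remark on the modified Gauss-Bonnet theory \cite{no}, for which non-flat solutions were asked for in \cite{gur}. That theory is (\ref{fe}), (\ref{se}) with $Z=0$ and $\ddot V\neq0$, and the derivation of (B) did not use $Z>0$. For $V=-1/F$, equation (\ref{se}) gives $GB=8/F^2$. Eliminating $F$ then yields the Lagrangian $\frac12R\pm\sqrt{GB/2}$, with the sign of $F$. Hence the metrics (\ref{walker}), (\ref{walker2}) with $V=-1/u$, subject to (\ref{B1}) and (\ref{B2}) with $Z=0$, are vacuum solutions of this theory with non-constant $GB$.

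\end{document}
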